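\documentclass[reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tb}{\tilde b}
\newcommand{\tpsi}{\tilde\psi}

\begin{document}

\title{On H\"older exponents of topological entropy of the quadratic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological entropy $h(a)$ of $x^2+a$ is known to be a H\"older continuous function of $a\in[-2,\frac14]$. Dobbs and Mihalache conjectured that a single exponent greater than $\frac12$ works on all compact subintervals of $(-2,a_F)$, where $a_F$ is the Feigenbaum parameter. We prove this conjecture, with exponent $0.53$. We also identify the best H\"older exponent of $h$ on the whole of $[-2,\frac14]$: it equals $\log 2/\log\delta=0.449\ldots$, where $\delta$ is the Feigenbaum constant, and it is attained. The proof adapts the approach of Gao and Gao to the fair entropy of tent maps. Its main new ingredient is an explicit comparison of derivatives with entropy that holds for all period doubling renormalizations at once.
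\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $f_a(x)=x^2+a$, $a\in[-2,\frac14]$, be the real quadratic family, and denote the topological entropy of $f_a$ by $h(a)$. The function $h$ is continuous and non-increasing \cite{MS,MT}, and it vanishes exactly on $[a_F,\frac14]$, where $a_F=-1.401\ldots$ is the Feigenbaum parameter. Let
\[
-2=m_0<m_1<m_2<\cdots\to a_F
\]
be the {\bf band merging parameters}: the $n$-th period doubling renormalization of $f_{m_n}$ is a full unimodal map, and $h(m_n)=2^{-n}\log2$. Denote $W_n:=[m_n,m_{n+1}]$, and let $\delta=4.669\ldots$ be the Feigenbaum constant.

Guckenheimer \cite{Gu} proved that $h$ is H\"older continuous where it is bounded away from zero. Dobbs and Mihalache \cite[Theorem~8]{DM} extended this to all of $[-2,\frac14]$, with an unspecified exponent depending on a bound from renormalization theory. They also computed the pointwise exponent at almost every parameter, and noted that it is $\frac12$ at $-2$ and $\log2/\log\delta$ at $a_F$. On numerical and heuristic grounds they conjectured \cite[Conjecture~1]{DM} that there exists $\beta>\frac12$ such that $h$ is $\beta$-H\"older on every compact subinterval of $(-2,a_F)$. Sharp local exponents are known when entropy is regarded as a function of the external angle, by Tiozzo \cite{Ti} for real maps and by Kewarth \cite{Ke} for core entropy. These results do not give exponents in the parameter $a$. Our first theorem confirms the conjecture.

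\begin{thm}\label{thm:interval}
The function $h$ is $0.53$-H\"older continuous on every compact subinterval of $(-2,a_F)$. Moreover, there exists $C>0$ such that for every $n\ge1$,
\begin{equation}\label{eq:main}
|h(a)-h(a')|\le C\,2^{-n}\big(\delta^n|a-a'|\big)^{0.53},\qquad\forall~a,a'\in W_n.
\end{equation}
\end{thm}

Our second theorem gives the best exponents on intervals that reach $-2$ or $a_F$.

\begin{thm}\label{thm:ends}
The following hold.
\begin{enumerate}
\item Given $a_*\in(-2,a_F)$, $h$ is $\frac12$-H\"older continuous on $[-2,a_*]$, and the exponent $\frac12$ cannot be increased.
\item $h$ is H\"older continuous on $[-2,\frac14]$ with exponent
\[
\gamma:=\frac{\log2}{\log\delta}=0.449\ldots,
\]
and no larger exponent works on any left neighborhood of $a_F$.
\end{enumerate}
\end{thm}

\begin{rmk}
We do not determine the best $\beta$ in the conjecture, but it is less than $0.64$. Indeed, at $m_2=-1.43035\ldots$ the critical orbit lands on the $2$-cycle, whose multiplier is $4(1+m_2)$. By \cite[Theorem~1]{DM}, the pointwise exponent of $h$ at $m_2$ is $\log 2/(2\log|4(1+m_2)|)=0.638\ldots$.
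\end{rmk}

It is shown in \cite[Theorem~4]{DM} that, away from $-2$ and $a_F$, almost all values of $h$ are taken on a set of parameters of Hausdorff dimension less than $1$. Theorem~\ref{thm:interval} gives a bound in the opposite direction.

\begin{cor}
If $A\subset[-2,\frac14]$ and $h(A)$ has positive Lebesgue measure, then $\dim_HA\ge0.53$.
\end{cor}

\begin{proof}
Since $h=0$ on $[a_F,\frac14]$, there is a compact interval $J\subset(-2,a_F)$ such that $h(A\cap J)$ has positive outer measure. Then $1=\dim_Hh(A\cap J)\le\dim_H(A\cap J)/0.53$.
\end{proof}

We follow the scheme used by Gao and Gao \cite{GG} to find the best H\"older exponents on intervals for the fair entropy of tent maps. They iterate the functional equation of the distribution function of a conformal measure along the critical orbit, and use that its coefficients are constant as long as the itinerary is. They then divide the parameters into windows, specified by the beginning of the critical orbit, on each of which the Jacobian of the measure can be compared with the derivative along \emph{all} orbits. We apply this to the conformal measure with constant Jacobian $e^{h(a)}$. Its distribution function is the semiconjugacy to a tent map, which is also the main tool in \cite{DM}.

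In our setting the derivative is not constant, and the comparison must be uniform over infinitely many levels of renormalization. To obtain it we construct a class of maps, defined by explicit bounds on the nonlinearity, which is invariant under period doubling. Invariant classes of this kind go back to the existence proofs for the Feigenbaum fixed point \cite{CE,La,Ep}. Ours also has to contain maps far from the fixed point. All numerical inequalities below can be checked by hand. The hyperbolicity of renormalization is needed only for \eqref{eq:main} and for the second assertion in Theorem~\ref{thm:ends}.

In \S~\ref{se:class} we introduce the invariant class and apply it to quadratic maps. In \S~\ref{se:holder} we compare derivatives with entropy and prove Theorem~\ref{thm:interval}. In \S~\ref{se:ends} we study the end points $-2$ and $a_F$ and prove Theorem~\ref{thm:ends}.

\section{Period doubling renormalization of unimodal maps}\label{se:class}

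\subsection{A class of unimodal maps}

For a $C^3$ function $\psi$ without critical points, denote its nonlinearity and its Schwarzian derivative by
\[
\cN\psi:=\psi''/\psi',\qquad\cS\psi:=(\cN\psi)'-\tfrac12(\cN\psi)^2.
\]
For $b\in(0,1]$, let
\[
r(b):=\begin{cases}2.1,&b\le0.55,\\ 2,&0.55<b\le0.65,\\ 1.8,&b>0.65.\end{cases}
\]

\begin{defn}
Let $\cC$ be the collection of maps $g:[-1,1]\to[-1,1]$ of the form $g(x)=\phi(x^2)$, where $\phi:[0,1]\to[-1,b]$ is an increasing $C^3$ diffeomorphism, $b=b(g)\in(0,1]$, and $\psi:=\phi^{-1}$ satisfies
\begin{equation}\label{eq:class}
\cS\psi(y)\ge0,\qquad0\le\cN\psi(y)\le\frac1{2(r(b)-y)},\qquad\forall~y\in[-1,b].
\end{equation}
\end{defn}

Given $g\in\cC$, denote its critical orbit by $c_k:=g^k(0)$, so that $c_1=-1$ and $c_2=b$. Denote its growth number by $s(g):=\exp h_{top}(g)\le 2$.

\begin{lem}\label{lem:shape}
Let $g\in\cC$ and $1.8\le r\le r(b)$. Denote
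\[
d:=\sqrt{r+1}-\sqrt{r-b},\qquad\kappa:=\frac{2\sqrt{r+1}}{\sqrt{r+1}+\sqrt{r-b}}.
\]
Then for $u\in[0,1]$ and $y\in[-1,b]$,
\begin{gather}
(1+b)u-1\le\phi(u)\le(1+b)u-1+d^2u(1-u),\label{eq:phi}\\
\psi(y)\le(1+y)\psi'(y),\qquad1-\psi(y)\le\kappa\,(b-y)\psi'(y).\label{eq:psi}
\end{gather}
Moreover, $\phi'\le3$, and hence $|g'(x)|\le6|x|$.
\end{lem}

\begin{proof}
By \eqref{eq:class}, $\psi$ is convex and $\phi$ is concave. This gives the first inequality in each of \eqref{eq:phi} and \eqref{eq:psi}.

Again by \eqref{eq:class}, $\psi'(y)\sqrt{r-y}$ is non-increasing. The derivative of $\sqrt{r-\phi(u)}$ is $-1/(2\psi'(y)\sqrt{r-y})$ with $y=\phi(u)$, so this function is concave. Hence
\[
\sqrt{r-\phi(u)}\ge(1-u)\sqrt{r+1}+u\sqrt{r-b},
\]
and squaring gives the second inequality in \eqref{eq:phi}. The same monotonicity yields
\[
1-\psi(y)\le\psi'(y)\int_y^b\frac{\sqrt{r-y}}{\sqrt{r-t}}\,dt=(b-y)\psi'(y)\frac{2\sqrt{r-y}}{\sqrt{r-y}+\sqrt{r-b}}\le\kappa\,(b-y)\psi'(y).
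\]
Finally, $\phi'\le\phi'(0)\le1+b+d^2$, and $d^2\le(\sqrt{2.8}-\sqrt{0.8})^2<1$ for $r=1.8$.
\end{proof}

\subsection{Invariance of the class}

We call $g\in\cC$ {\bf renormalizable} if
\[
c_3\le-b\le c_4<0.
\]
In this case $g$ maps $[-b,b]$ onto $[-1,c_3]$, and $g^2$ maps $[-b,b]$ onto $[c_4,b]\subset[-b,b]$. The {\bf renormalization} of $g$ is the unimodal map
\[
\cR g(x):=-\frac1b\,g\big(g(bx)\big),\qquad x\in[-1,1].
\]

\begin{prop}\label{prop:invariant}
If $g\in\cC$ is renormalizable, then $0.1<b(g)<0.55$ and $\cR g\in\cC$.
\end{prop}

\begin{proof}
By \eqref{eq:phi}, $(1+b)b^2-1\le c_3\le-b$. Thus $b^3+b^2+b\le1$, so $b<0.55$ and $r(b)=2.1$. If $b\le0.1$, then $c_3\le-1+3b^2$ and $c_4\ge(1+b)(1-6b^2)-1>0$, which is impossible.

Denote $\tb:=\cR g(1)=-c_4/b\in(0,1]$, and let $\Gamma(w):=-\sqrt{\psi(w)}$ be the left inverse branch of $g$. Then $\cR g(x)=\tpsi^{-1}(x^2)$, where
\[
\tpsi(y)=b^{-2}\,\psi\big(\Gamma(-by)\big),\qquad y\in[-1,\tb].
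\]
Since $\psi$, the square root and affine maps have non-negative Schwarzian derivative, $\cS\tpsi\ge0$.

Fix $y\in[-1,\tb]$ and denote
\[
w:=-by\in[c_4,b],\qquad z:=\Gamma(w)\in[-1,c_3],\qquad\ell:=1+w,\qquad\nu:=\cN\psi(w).
\]
Note that $z\le-b\le w$. By the chain rule,
\begin{equation}\label{eq:chain}
\frac1b\,\cN\tpsi(y)=\frac{\psi'(w)}{2\psi(w)}-\nu+|\Gamma'(w)|\,\cN\psi(z).
\end{equation}
Since $w<0.55$, we have $2.1-w\ge\max\{\ell,1.55\}$. Therefore $\nu\ell\le\frac12$ and $\nu<\frac13$. The rest of the proof has three steps.

\smallskip
\noindent{\bf Step 1: $\cN\tpsi(y)\ge0$.} By \eqref{eq:psi}, the first term on the right of \eqref{eq:chain} is at least $\frac1{2\ell}\ge\nu$. The last term is non-negative.

\smallskip
\noindent{\bf Step 2: $\cN\tpsi(y)\le\frac1{2(1/b-y)}$.} Since $\cS\psi\ge0$, $\cN\psi$ is non-decreasing. So $\cN\psi\le\nu$ on $[-1,w]$, and in particular at $z$. It follows that $\psi'(t)\ge\psi'(w)e^{-\nu(w-t)}$ for $t\in[-1,w]$. Integrating, and using $\frac{x}{1-e^{-x}}\le1+\frac x2+\frac{x^2}{12}$ with $x=\nu\ell\le\frac12$, we get
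\[
\frac{\psi'(w)}{\psi(w)}\le\frac1\ell+\frac{13}{24}\nu.
\]
By convexity, $\psi(w)\le\ell/(1+b)\le1$. Also $\ell\ge1-b$. Hence
\[
|\Gamma'(w)|=\frac{\psi'(w)}{2\psi(w)}\sqrt{\psi(w)}\le\frac1{2\sqrt{1-b^2}}+\frac{13}{48}\nu<0.6+\frac{13}{144}<0.7.
\]
Substituting these bounds into \eqref{eq:chain} gives
\[
\frac1b\,\cN\tpsi(y)\le\frac1{2\ell}+\Big(\frac{13}{48}-1+0.7\Big)\nu\le\frac1{2(1-by)}.
\]

\smallskip
\noindent{\bf Step 3: $1/b\ge r(\tb)$.} We already know that $1/b>1.8$. It remains to show that
\begin{equation}\label{eq:step3}
b>\tfrac{10}{21}\implies\tb>0.55,\qquad\qquad b>\tfrac12\implies\tb>0.65.
\end{equation}
Apply \eqref{eq:phi} with $r=2.1$, for which $d^2/4\le(\sqrt{3.1}-\sqrt{1.55})^2/4<0.067$. Since $0<-c_3\le1-b^2-b^3$,
\[
b\tb=-\phi(c_3^2)\ge Q(b):=0.933-(1+b)(1-b^2-b^3)^2.
\]
On $[0.47,0.55]$ we have $0.53<1-b^2-b^3<0.68$, so
\[
Q'(b)=(1-b^2-b^3)\big[2(1+b)(2b+3b^2)-(1-b^2-b^3)\big]>0.53\cdot4>1.
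\]
Moreover,
\[
Q(\tfrac{10}{21})>0.279>0.55\cdot\tfrac{10}{21},\qquad Q(\tfrac12)>0.347>0.65\cdot\tfrac12.
\]
Now \eqref{eq:step3} follows. The three steps together give \eqref{eq:class} for $\tpsi$.
\end{proof}

\subsection{Applying to quadratic maps}

For $a\in[m_n,a_F]$, denote
\[
G_{n,a}(x):=\lambda^{-1}f_a^{2^n}(\lambda x),\qquad\lambda:=-f_a^{2^n}(0).
\]
In particular, $G_{0,a}(x)=|a|x^2-1$. This map belongs to $\cC$, with $\psi$ affine and $1-b=a+2$. It is classical (see \cite{MvS}) that for $a\in[m_n,a_F]$ and $j<n$, the map $G_{j,a}$ is renormalizable with $\cR G_{j,a}=G_{j+1,a}$, and that $h_{top}(G_{n,a})=2^nh(a)$. By Proposition~\ref{prop:invariant},
\begin{equation}\label{eq:Gn}
G_{n,a}\in\cC\quad\text{and}\quad s(G_{n,a})=e^{2^nh(a)}\in[\sqrt2,2],\qquad\forall~n\ge0,\ a\in W_n.
\end{equation}

To control the dependence on $a$, we quote two results. Both are stated for period doubling and in our normalization.

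\begin{itemize}
\item[(R1)] (Self-Similarity Theorem \cite{Ly}.) The straightening map $\chi$ of the period two copy of the Mandelbrot set satisfies $\chi(a)-a_F=\delta(a-a_F)+O(|a-a_F|^{1+\alpha})$ for some $\alpha>0$.
\item[(R2)] (Hyperbolicity Theorem \cite{Ly}, in the Banach space form of \cite[\S~2]{FMP}.) There exist an affine Banach space $\mathbb A$ of normalized real analytic maps, with the supremum norm on a bounded complex neighborhood of $[-1,1]$, and an integer $q\ge1$, such that $\cR^q$ extends to an analytic operator $\cT$ near the Feigenbaum fixed point $g_*\in\mathbb A$. The spectrum of $D\cT(g_*)$ consists of the simple eigenvalue $\delta^q$ and a subset of the open unit disk. Moreover, $G_{n,a_F}\to g_*$ exponentially fast in $\mathbb A$.
\end{itemize}
Since $\chi(m_{n+1})=m_n$, (R1) implies that $\delta^n(a_F-m_n)$ has a finite positive limit. Hence
\begin{equation}\label{eq:windows}
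a_F-m_n\asymp\delta^{-n},\qquad|W_n|\asymp\delta^{-n}.
\end{equation}
The next lemma is a routine consequence of (R1) and (R2).

\begin{lem}\label{lem:speed}
There exists $C>0$ such that $|\partial_aG_{n,a}(x)|\le C\delta^n$ for all $n\ge0$, $a\in W_n$ and $x\in[-1,1]$.
\end{lem}

\begin{proof}
Denote $L_j(a):=\max_{|x|\le1}|\partial_aG_{j,a}(x)|$, so that $L_0=1$. Differentiate the definition of $\cR g$ and use $b=g(1)>0.1$ and $|g'|\le6$. This gives an absolute constant $C_1$ such that
\begin{equation}\label{eq:one step}
L_{j+1}(a)\le C_1L_j(a),\qquad\forall~a\in[m_{j+1},a_F].
\end{equation}

Denote $\Delta:=\delta^q$. By (R2), after passing to an equivalent norm, there exist $M,\rho>0$ such that
\[
\|D\cT(g)\|\le\Delta\big(1+M\|g-g_*\|\big)\qquad\text{whenever }\|g-g_*\|\le\rho.
\]
Choose $n_0$ such that the numbers $e_j:=\|G_{n_0+jq,a_F}-g_*\|$ satisfy $e_j\le\rho/2$ and $\sum_{j\ge0}e_j\le1$. The map $a\mapsto G_{n_0,a}\in\mathbb A$ is smooth near $a_F$, because $G_{n_0,a}$ is a polynomial with smooth coefficients. Let $A_0$ bound its derivative on $[a_F-\ve,a_F]$ and denote $A:=A_0e^{2M}$. Decreasing $\ve$, we may assume $A\ve\le\min\{\rho/2,1/2\}$.

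Fix $k\ge0$ and denote $u_j(a):=\cT^jG_{n_0,a}$ for $a\in[a_F-\ve\Delta^{-k},a_F]$. We claim that for $j\le k$, $u_j$ is well-defined and $\|u_j'\|\le A\Delta^j$. Suppose that this holds for all indices $i\le j$, where $j<k$. Then
\[
\|u_i(a)-g_*\|\le e_i+A\ve\Delta^{i-k}\le\rho,\qquad i\le j,
\]
and the sum of these distances is at most $2$. So $u_{j+1}$ is well-defined and $\|u_{j+1}'\|\le A_0\Delta^{j+1}e^{2M}$. This proves the claim.

Now let $n$ be large. Take the largest $k$ such that $n_0+kq\le n$ and $a_F-m_n\le\ve\Delta^{-k}$. By \eqref{eq:windows}, $n-kq$ is bounded independently of $n$. For $a\in W_n$ we have $u_k(a)=G_{n_0+kq,a}$, so the claim gives $L_{n_0+kq}(a)=O(\delta^n)$. A bounded number of applications of \eqref{eq:one step} gives $L_n(a)=O(\delta^n)$. The finitely many remaining $n$ are covered by \eqref{eq:one step} alone.
\end{proof}

\section{H\"older continuity on intervals}\label{se:holder}

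We prove Theorem~\ref{thm:interval} in this section. In \S~\ref{sse:ranges} we bound $b(g)$ in terms of the entropy, and in \S~\ref{sse:growth} we bound derivatives in terms of $b(g)$. In \S~\ref{sse:transfer} we convert such bounds into H\"older estimates. The proof is finished in \S~\ref{sse:proof}.

\subsection{Specifying the entropy ranges}\label{sse:ranges}

Denote $T_s(x):=s|x|-1$ and $\theta_k(s):=T_s^k(0)$. Let $g\in\cC$ with $s=s(g)>1$. By Milnor and Thurston \cite{MT}, there is a continuous non-decreasing function $F:[-1,1]\to\mathbb R$ such that
\[
F(0)=0,\qquad F\circ g=T_s\circ F.
\]
Up to normalization, $F$ is the distribution function of a conformal measure with constant Jacobian $s$. Iterating the equation along the critical orbit, we obtain
\begin{equation}\label{eq:identity}
F(c_k)=\theta_k(s),\qquad\forall~k\ge0.
\end{equation}
In particular, $c_k\ge0$ implies $\theta_k(s)\ge0$, and $c_k\le0$ implies $\theta_k(s)\le0$.

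\begin{lem}\label{lem:ranges}
Let $g\in\cC$ with $s=s(g)\ge\sqrt2$.
\begin{enumerate}
\item If $b>0.76$, then $s>1.6$.
\item If $b>0.65$, then $s>1.5$.
\item If $N\ge2$ and $1-b\le4^{-N}$, then $c_2,\dots,c_N>0$ and $s\ge2-2^{-(N-1)/2}$. In particular, if $b\ge1-4^{-21}$, then $s>1.999$.
\end{enumerate}
\end{lem}

\begin{proof}
If $c_3\ge0$, then $\theta_3(s)=s^2-s-1\ge0$, so $s>1.6$. By \eqref{eq:phi}, $c_3\ge(1+b)b^2-1$, which is positive for $b>0.76$. This proves (1).

For (2) we may therefore assume that $0.65<b\le0.76$ and $c_3<0$. Then $c_3\ge1.65\cdot0.65^2-1$, so $c_3^2<0.092$. Apply \eqref{eq:phi} with $r=1.8$, for which $d^2\le(\sqrt{2.8}-\sqrt{1.04})^2<0.43$. We get
\[
c_4\le-1+2.19\cdot0.092<-0.79,\qquad c_5\ge1.65\cdot0.79^2-1>0.
\]
Hence $\theta_3(s)\le0$, $\theta_4(s)\le0$, and
\[
\theta_5(s)=s^4-s^3-s^2+s-1\ge0.
\]
This polynomial has derivative $(s-1)(4s^2+s-1)\ge0$ for $s\ge1$, and equals $-\frac1{16}$ at $s=1.5$. Thus $s>1.5$.

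For (3), note that $1-g(x)\le2-(1+b)x^2\le4(1-x)+(1-b)$ by \eqref{eq:phi}. By induction, $1-c_k\le(1-b)(4^{k-1}-1)/3$ for $k\ge2$. So $c_2,\dots,c_N>0$, and
\[
0\le\theta_N(s)=s^{N-1}-s^{N-2}-\dots-1=\frac{1-(2-s)s^{N-1}}{s-1}.
\]
It follows that $2-s\le s^{-(N-1)}\le2^{-(N-1)/2}$.
\end{proof}

\subsection{Growth of derivatives}\label{sse:growth}

We measure derivatives in the metrics $|dx|/\sqrt{E-x^2}$ with $E>1$. These are regularizations of the classical metric in which the Chebyshev map has constant slope.

\begin{lem}\label{lem:growth}
Let $g\in\cC$. The following hold on $[-1,1]$ for every $k\ge0$.
\begin{enumerate}
\item If $b\le0.65$, then $|(g^k)'|\le4\cdot3.69^{k/2}$.
\item If $b\le0.76$, then $|(g^k)'|\le4\cdot4.4^{k/2}$.
\item If $b\le b'<1$, then $|(g^k)'|\le\sqrt{2/(1-b')}\cdot5.24^{k/2}$. If moreover $\psi$ is affine, then $5.24$ can be replaced by $4$.
\item If $g=\cR g_0$ for some renormalizable $g_0\in\cC$, then $|(g^k)'|\le4\cdot3.69^k$.
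\end{enumerate}
\end{lem}

\begin{proof}
Given $E>1$ and $x\in[-1,1]$, denote $y:=g(x)$ and
\[
D_E(x):=g'(x)^2\,\frac{E-x^2}{E-y^2}.
\]
If $D_E\le\Lambda^2$ on $[-1,1]$, then the chain rule gives $|(g^k)'|\le\sqrt{E/(E-1)}\,\Lambda^k$. We have $x^2=\psi(y)$ and $g'(x)^2=4\psi(y)/\psi'(y)^2$. Writing $E-\psi=(E-1)\psi+E(1-\psi)$ and using \eqref{eq:psi}, we obtain
\begin{equation}\label{eq:metric}
\frac14D_E(x)\le\frac{(1+y)\big[(E-1)(1+y)+\kappa E(b-y)\big]}{E-y^2}.
\end{equation}
This remains true if $b$ and $\kappa$ are replaced by upper bounds.

(1) Take $r=2$, so that $\kappa\le2\sqrt3/(\sqrt3+\sqrt{1.35})<1.2$. Take $E=1.08$, so that $\sqrt{E/(E-1)}<4$. Then
\[
\tfrac{3.69}4(1.08-y^2)-(1+y)\big[0.08(1+y)+1.296(0.65-y)\big]=0.2935y^2+0.2936y+0.0739.
\]
This is positive, because $0.2936^2<0.0863<4\cdot0.2935\cdot0.0739$. Hence $D_E\le3.69$.

(2) Take $r=1.8$, so that $\kappa\le2\sqrt{2.8}/(\sqrt{2.8}+\sqrt{1.04})<1.25$. Take $E=1.08$ again. Then
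\[
\tfrac{4.4}4(1.08-y^2)-(1+y)\big[0.08(1+y)+1.35(0.76-y)\big]=0.17y^2+0.164y+0.082>0.
\]
Hence $D_E\le4.4$.

(3) Take $r=1.8$, so that $1\le\kappa\le2\sqrt{2.8}/(\sqrt{2.8}+\sqrt{0.8})<1.31$. If $\psi$ is affine, then \eqref{eq:psi} and \eqref{eq:metric} hold with $\kappa=1$. Let $B>1$ solve $(1+b')B^2=1+B$, and take $E=B^2$. Then
\[
(E-1)(1+y)+E(b'-y)=B-y,
\]
so $D_E\le4\kappa(1+y)/(B+y)\le4\kappa$. The equation for $B$ can be written as $(2B+1)(B-1)=(1-b')E$. Therefore $E-1=(B+1)(B-1)\ge(1-b')E/2$, which gives the stated constant.

(4) We have $(g^k)'(x)=-(g_0^{2k})'(b(g_0)x)$, and $b(g_0)<0.55$ by Proposition~\ref{prop:invariant}. So (1) applies to $g_0$.
\end{proof}

Combining Lemmas~\ref{lem:ranges} and \ref{lem:growth}, we obtain the comparison of derivatives with entropy.

\begin{prop}\label{prop:table}
There is an absolute constant $K$ such that the following holds for each row of the table below. If $g\in\cC$ and $s(g)\in[\sigma_0,\sigma_1]$, then $|(g^k)'|\le K\Lambda^k$ for all $k\ge0$. In the last row it is also assumed that $g=\cR g_0$ for some renormalizable $g_0\in\cC$.
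\[
\begin{array}{c|c|c}
[\sigma_0,\sigma_1]&\Lambda&\log\sigma_0/\log\Lambda\\ \hline
\rule{0pt}{12pt}[\sqrt2,\,1.5]&\sqrt{3.69}&0.5308\ldots\\
{}[1.5,\,1.6]&\sqrt{4.4}&0.547\ldots\\
{}[1.6,\,1.999]&\sqrt{5.24}&0.567\ldots\\
{}[1.999,\,2]&3.69&0.5305\ldots
\end{array}
\]
\end{prop}

\begin{proof}
In the first three rows, Lemma~\ref{lem:ranges} gives $b\le0.65$, $b\le0.76$ and $b\le1-4^{-21}$ respectively. The four rows then follow from the four assertions of Lemma~\ref{lem:growth}.
\end{proof}

\subsection{From critical orbits to entropy}\label{sse:transfer}

We use the following known property of tent maps \cite[Lemmas~5.1--5.3]{CKY}, in the form given in \cite[Lemma~3.1]{GG}. There is an absolute constant $c>0$ such that, if $n\ge2$ and $\theta_1,\dots,\theta_{n-1}$ do not vanish in the interior of an interval $S\subset[\sqrt2,2]$, then $\theta_n$ is monotone on $S$ and $|\theta_n'(s)|\ge cs^n$ there.

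\begin{lem}\label{lem:tent}
There exists $C_0>0$ such that for all $\sigma\in[\sqrt2,2]$, $n\ge0$ and $\ve_1,\dots,\ve_n\in\{\pm1\}$, the set
\[
S_n:=\{s\in[\sigma,2]:\ \ve_k\theta_k(s)\ge0\text{ for }1\le k\le n\}
\]
is an interval (possibly empty or degenerate) of length at most $C_0\sigma^{-n}$.
\end{lem}

\begin{proof}
We show by induction that $S_n$ is an interval in whose interior $\theta_1,\dots,\theta_n$ do not vanish. This is clear for $n\le1$, since $\theta_1=-1$. If it holds for $n-1\ge1$, then $\theta_n$ is strictly monotone on $S_{n-1}$, so it holds for $n$. For $n\ge2$ we have $|\theta_n'|\ge c\sigma^n$ and $|\theta_n|\le1$ on $S_n$, which gives the bound on the length. For $n\le1$ the bound is trivial.
\end{proof}

The itinerary of the critical point need not be constant on a short parameter interval. The next proposition deals with this by showing that only few itineraries occur. The count uses that close returns to the critical point are far apart in time, as in the classical continuity arguments of \cite{MS}.

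\begin{prop}\label{prop:transfer}
Given $\sigma_0\in[\sqrt2,2]$, $\Lambda>1$ and $0<\beta<\log\sigma_0/\log\Lambda$, there exists $C>0$ with the following property. Let $(g_a)_{a\in J}$ be a family in $\cC$ over a compact interval $J$, such that $s(a):=s(g_a)$ is continuous and each $c_k(a):=g_a^k(0)$ is $C^1$. Suppose that for some $\sigma\ge\sigma_0$, $N\ge0$ and $L>0$:
\begin{enumerate}
\item[(a)] $s(a)\ge\sigma$ on $J$;
\item[(b)] $c_1,\dots,c_N$ do not vanish on $J$;
\item[(c)] $|c_{N+k}'|\le L\Lambda^k$ on $J$ for every $k\ge1$.
\end{enumerate}
Then
\[
|s(a)-s(a')|\le C\sigma^{-N}\big(L|a-a'|\big)^\beta,\qquad\forall~a,a'\in J.
\]
\end{prop}

\begin{proof}
The hypotheses pass to subintervals. So it suffices to bound the length of the interval $s(J)$ by $C\sigma^{-N}(L|J|)^\beta$, where $|J|>0$. Choose an integer $P\ge1$ with $2^{1/P}\Lambda^\beta\le\sigma_0$, and denote
\[
\eta:=6^{-P}/4,\qquad\eta':=6^{-P}\eta/2.
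\]
Recall that $|g_a'(x)|\le6|x|$. We distinguish two cases.

\smallskip
\noindent{\bf Case 1.} For each $a\in J$ there exists $1\le p\le P$ with $|c_p(a)|\le\eta$.

Fix $a$ and such a $p$, and write $s=s(a)$. On $[-2\eta,2\eta]$ we have $|(g_a^p)'|\le2\eta\,6^p\le\frac12$. So $g_a^p$ is a contraction of this interval into itself, and $c_{kp}(a)$ converges as $k\to\infty$. By \eqref{eq:identity}, $\theta_{kp}(s)$ converges to a fixed point $y$ of $T_s^p$. Since $|T_s^p(x)-y|=s^p|x-y|$ for $x$ near $y$, this sequence is eventually constant.

For $j\ge1$, $\theta_j(s)$ is the value at $s$ of a polynomial of degree $j-1$ with coefficients $\pm1$. Hence $s$ is an algebraic number. The interval $s(J)$ is therefore countable, so it is a single point.

\smallskip
\noindent{\bf Case 2.} There exists $a_0\in J$ with $|c_p(a_0)|>\eta$ for all $1\le p\le P$.

Call $j$ a {\bf close return} if $|c_j(a_0)|\le\eta'$. If $j$ is a close return and $1\le p\le P$, then
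\[
|c_{j+p}(a_0)|\ge|c_p(a_0)|-6^P\eta'>\eta/2>\eta'.
\]
Thus distinct close returns differ by more than $P$.

Let $m$ be the largest non-negative integer with $L|J|\Lambda^m\le\eta'$, and let $m=0$ if there is none. In either case,
\begin{equation}\label{eq:m}
\Lambda^{-m}\le\Lambda L|J|/\eta'.
\end{equation}
If $N<j\le N+m$ and $j$ is not a close return, then $c_j$ does not vanish on $J$, by (c). Denote $\ve_j(a):=1$ if $c_j(a)\ge0$ and $\ve_j(a):=-1$ otherwise. In view of (b), the word $\ve_1(a)\cdots\ve_{N+m}(a)$ takes at most $2^{m/P+1}$ values as $a$ runs over $J$.

By \eqref{eq:identity} and (a), $s(a)$ belongs to the set $S_{N+m}$ of Lemma~\ref{lem:tent} associated with this word. Consequently,
\[
|s(J)|\le2^{m/P+1}C_0\,\sigma^{-N-m}\le2C_0\,\sigma^{-N}\Lambda^{-\beta m},
\]
and \eqref{eq:m} gives the required bound.
\end{proof}

\subsection{Lower bound of H\"older exponents}\label{sse:proof}

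For a $C^1$ family $g_a$ we have
\begin{equation}\label{eq:param}
c_k'(a)=\sum_{j=1}^k(g_a^{k-j})'(c_j(a))\cdot(\partial_ag_a)(c_{j-1}(a)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Let $n\ge1$. By \eqref{eq:Gn} and the monotonicity of $h$, $W_n$ is a union of at most four compact intervals, on each of which $s(G_{n,a})$ stays in one row of the table in Proposition~\ref{prop:table}. The extra assumption in the last row holds, because $G_{n,a}=\cR G_{n-1,a}$.

Let $J$ be one of these intervals. By \eqref{eq:param}, Proposition~\ref{prop:table} and Lemma~\ref{lem:speed}, the critical orbit of $G_{n,a}$ satisfies
\[
|c_k'(a)|\le C_1\delta^n\Lambda^k,\qquad\forall~a\in J,\ k\ge1,
\]
where $C_1$ is an absolute constant. In each row, $\log\sigma_0/\log\Lambda>0.53$. So we may apply Proposition~\ref{prop:transfer} with $\beta=0.53$, $\sigma=\sigma_0$, $N=0$ and $L=C_1\delta^n$. Adding the estimates for the at most four intervals, we get
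\[
|s(G_{n,a})-s(G_{n,a'})|\le C_2\big(\delta^n|a-a'|\big)^{0.53},\qquad\forall~a,a'\in W_n,
\]
with an absolute constant $C_2$. Since $h(a)=2^{-n}\log s(G_{n,a})$, \eqref{eq:main} follows.

Now let $n=0$, and let $W$ be a compact subinterval of $W_0\setminus\{-2\}$. Then $b(G_{0,a})\le b'$ on $W$ for some $b'<1$. By Lemma~\ref{lem:growth}(3), the bound in the third row of the table holds for all $a\in W$, with a constant $K$ depending on $b'$. We use it on the whole range $s\in[1.6,2]$, and use the first two rows as before. The same argument shows that $h$ is $0.53$-H\"older on $W$.

Every compact subinterval of $(-2,a_F)$ is covered by one such $W$ and finitely many $W_n$ with $n\ge1$. This proves the theorem.
\end{proof}

\begin{rmk}
For each fixed $n$, $\partial_aG_{n,a}$ is bounded on $W_n\times[-1,1]$ by compactness. So the first assertion in Theorem~\ref{thm:interval} does not depend on (R1) or (R2).
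\end{rmk}

\section{H\"older exponents at the end points}\label{se:ends}

We prove Theorem~\ref{thm:ends} in this section. Near each of $-2$ and $a_F$ the entropy obeys an estimate of the form \eqref{eq:main}, with scaling factors $4$ and $\delta$ respectively.

\subsection{Gluing the scales}

\begin{lem}\label{lem:glue}
Let $D>1$ and $\beta\ge\alpha:=\log2/\log D$. Let $J_n$, $n\ge n_0$, be consecutive compact intervals with $|J_n|\asymp D^{-n}$, and let $u$ be continuous on the closure $I$ of their union. Suppose that there is $C>0$ such that
\[
|u(a)-u(a')|\le C\,2^{-n}\big(D^n|a-a'|\big)^\beta,\qquad\forall~n\ge n_0,\ a,a'\in J_n.
\]
Then $u$ is $\alpha$-H\"older continuous on $I$.
\end{lem}

\begin{proof}
For $a,a'\in J_n$ the quantity $D^n|a-a'|$ is bounded. So we may replace $\beta$ by $\alpha$ after enlarging $C$. Since $D^\alpha=2$, we get $|u(a)-u(a')|\le C|a-a'|^\alpha$ on each $J_n$. The same bound then holds with constant $2C$ on $J_n\cup J_{n+1}$.

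If $a\in J_n$ and $a'\in I$ lies beyond $J_{n+1}$, then
\[
|u(a)-u(a')|\le C\sum_{k\ge n}|J_k|^\alpha=O(|J_{n+1}|^\alpha)=O(|a-a'|^\alpha).\qedhere
\]
\end{proof}

\subsection{The exponent at $-2$}

For $N\ge4$, denote
\[
J_N:=[-2+4^{-N-1},\,-2+4^{-N}]\subset W_0,
\]
and consider the family $G_{0,a}(x)=-ax^2-1$ over $J_N$. Here $4^{-N-1}\le1-b\le4^{-N}$. By Lemma~\ref{lem:ranges}(3), $c_1,\dots,c_N$ do not vanish on $J_N$, and
\[
s(G_{0,a})\ge\sigma_N:=2-2^{-(N-1)/2}>1.6.
\]
Since $\psi$ is affine, Lemma~\ref{lem:growth}(3) gives $|(G_{0,a}^k)'|\le2^{N+2}\cdot2^k$. Also $|\partial_aG_{0,a}|\le1$. By \eqref{eq:param},
\[
|c_{N+k}'(a)|\le4^{N+1}\cdot2^k,\qquad\forall~a\in J_N,\ k\ge1.
\]
Apply Proposition~\ref{prop:transfer} with $\sigma_0=1.6$, $\Lambda=2$, $\beta=0.53$, $\sigma=\sigma_N$ and $L=4^{N+1}$. The sequence $(2/\sigma_N)^N$ is bounded, so there is an absolute constant $C$ such that
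\[
|h(a)-h(a')|\le C\,2^{-N}\big(4^N|a-a'|\big)^{0.53},\qquad\forall~a,a'\in J_N.
\]
By Lemma~\ref{lem:glue} with $D=4$, $h$ is $\frac12$-H\"older on $[-2,-2+4^{-4}]$. Together with Theorem~\ref{thm:interval}, this shows that $h$ is $\frac12$-H\"older on $[-2,a_*]$ for every $a_*<a_F$.

The exponent cannot be increased, because the pointwise H\"older exponent of $h$ at $-2$ equals $\frac12$; see \cite{Gu} and \cite[\S~1.4]{DM}. This proves the first assertion in Theorem~\ref{thm:ends}.

\subsection{The exponent at $a_F$}

Since $\delta>4$, we have $\gamma<\frac12<0.53$. By \eqref{eq:main} and \eqref{eq:windows}, Lemma~\ref{lem:glue} applies to the intervals $W_n$, $n\ge1$, with $D=\delta$. So $h$ is $\gamma$-H\"older on $[m_1,a_F]$. It is $\frac12$-H\"older on $[-2,m_1]$ and constant on $[a_F,\frac14]$. Hence it is $\gamma$-H\"older on $[-2,\frac14]$.

On the other hand, by \eqref{eq:windows},
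\[
h(m_n)-h(a_F)=2^{-n}\log2\asymp(a_F-m_n)^\gamma,
\]
so no larger exponent works on a left neighborhood of $a_F$. This proves the second assertion in Theorem~\ref{thm:ends}.

\end{document}
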